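\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\newcommand{\SH}{{\mathsf H}}
\newcommand{\SB}{{\mathsf B}}
\newcommand{\SZ}{{\mathsf Z}}
\newcommand{\ot}{\otimes}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\ket}[1]{|#1\rangle}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\Large\bf The threshold for real spectrum\\[1mm]
in the XYZ chain with gain and loss}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The open XYZ chain with couplings $J_1,J_2,J_3$ and imaginary boundary
fields $\pm ig$ along the third axis is considered. It is equivalent to
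the interacting Kitaev chain with balanced gain and loss.
For $J_1J_2>0$ and $g^2<\min(J_1^2,J_2^2)-J_3^2$, a metric operator is
constructed for chains of every length, so that the spectrum is real.
This bound is shown to be the exact PT--breaking threshold for generic
couplings (in the sense of Baire), and nowhere can it be improved in a
way that withstands small changes of the couplings. Where the bound is
void, the generic threshold is zero. At rational values of the crossing
parameter of the fully anisotropic chain, the threshold is strictly larger
than the bound. It is therefore discontinuous on a dense subset of the
region where the bound is positive.
\end{abstract}

\section*{Introduction}

Let $\SH$ be an operator on a finite dimensional Hilbert space.
A positive definite solution $\eta$ of the equation
\begin{equation}\label{eta}
 \eta\,\SH=\SH^*\eta
\end{equation}
is called a {\em metric operator}, and $\SH$ is {\em quasi--Hermitian}
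when it has one \cite{Di,SGH}. This happens exactly when $\SH$ is
diagonalizable and its eigenvalues are real. Many non--Hermitian
Hamiltonians studied since \cite{BB} have the form $\SH_0+ig\SB$, where
$\SH_0$ and $\SB$ are Hermitian and $g$ measures gain and loss. The value
of $|g|$ at which eigenvalues first leave the real axis is known as the
PT--breaking threshold. In extended systems it commonly tends to zero as
a power of the size \cite{Lu} or exponentially \cite{BFKS}. In a
many--body system, where the level spacing is exponentially small,
perturbation theory cannot decide whether a positive threshold survives
at all sizes.

We study this question for the Hamiltonian
\begin{equation}\label{H}
 \SH_N=\sum_{n=1}^{N-1}\sum_{\alpha=1}^3
 J_\alpha\,\sigma^\alpha_n\sigma^\alpha_{n+1}+ig\,\SB,\qquad
 \SB=\sigma^3_1-\sigma^3_N,
\end{equation}
on $({\mathbb C}^2)^{\ot N}$, where $N\geq2$, $J=(J_1,J_2,J_3)\in\RR^3$,
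and $g\in\RR$. After the Jordan--Wigner transformation, it describes
fermions with hopping $J_1+J_2$, pairing $J_1-J_2$, nearest--neighbour
interaction $4J_3$, and potentials $\pm2ig$ at the two ends.

For $J_3=0$ the fermions are free. Quasi--Hermiticity of the XX chain was
analysed by Korff \cite{Ko}. The Kitaev chain with gain and loss at the
ends was treated in \cite{KCD,KAKU,AJ}, where its edge modes and its
threshold were studied. Much less is known for $J_3\neq0$. At $J_1=J_2$,
$g^2=J_1^2-J_3^2$, one obtains the quantum group invariant XXZ chain
\cite{ABB,PS}. Korff and Weston \cite{KW} proved its quasi--Hermiticity in
a range of anisotropies that shrinks as $N$ grows. Morin-Duchesne,
Rasmussen, Ruelle and Saint-Aubin \cite{MRRS} proved that its spectrum is
real for all $N$, by intertwining it with a Hermitian chain of length
$N-1$. The isotropic chain with complex boundary fields was studied by the
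Bethe ansatz in \cite{KPA}. All these treatments of the interacting case
use conservation of the magnetization. To our knowledge, for the fully
anisotropic interacting chain it was not known whether there is any
$g\neq0$ for which the spectrum is real at all lengths.

We will answer this question and find the threshold for generic couplings.
Define
\begin{equation}\label{gstar}
 g_*(J)=\inf\{\,|g| : \SH_N \text{ has a non--real eigenvalue for some } N\,\}.
\end{equation}
Let $\CD$ be the set of $J$ with $J_1J_2>0$ and
$|J_3|<\min(|J_1|,|J_2|)$, and put
\begin{equation}\label{g0}
 g_0(J)=\begin{cases}
 \sqrt{\min(J_1^2,J_2^2)-J_3^2}\,, & J\in\CD,\\
 0\,, & J\notin\CD.\end{cases}
\end{equation}
The function $g_0$ is continuous on $\RR^3$. Our main result,
Proposition~\ref{MAIN}, asserts that $g_*\geq g_0$, that
\[
 \liminf_{J'\to J}g_*(J')=g_0(J)\qquad\text{for every } J\in\RR^3,
\]
and that $g_*=g_0$ on a dense $G_\delta$ set. The equality does not hold
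everywhere: it fails on a dense subset of $\CD$.

Section~1.1 introduces the elliptic parametrization, and Section~1.2
describes the action of $\SH_N$ on product states labelled by paths.
In Section~2.1 we average the projectors on these states with suitable
positive weights and obtain a metric operator. Non--real eigenvalues
just above $g_0$ are found in Section~2.2 for $J\in\CD$ and in
Section~2.3 for the other couplings. Section~2.4 combines these results.
What remains open is stated in the Conclusion, and the longer proofs are
collected in the Appendix.

\section{The Hamiltonian and its product states}
\subsection{Preliminaries}

Let $\CN\subset\RR^4$ be the set of $(J,g)$ for which some $\SH_N$ has a
non--real eigenvalue. Eigenvalues are continuous, so $\CN$ is open and
$g_*$ is upper semicontinuous. It is finite, because $\SH_2$ has the
eigenvalues $-J_3\pm\sqrt{(J_1+J_2)^2-4g^2}$.

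In the standard basis, $\SH_N$ is a complex symmetric matrix, and it
commutes with $\SZ=\prod_n\sigma^3_n$. Its unitary equivalence class is
unchanged under $g\to-g$ (conjugation by $\prod_n\sigma^1_n$), under
$J_1\leftrightarrow J_2$ (rotation by $\pi/2$ about the third axis), and
under $(J_1,J_2)\to(-J_1,-J_2)$ (conjugation by $\sigma^3$ on the even
sites). For $J\in\CD$ we can therefore rescale $(J,g)$ and assume that
$1=J_2\geq J_1>|J_3|$. Then
\begin{equation}\label{par}
 (J_1,J_2,J_3)=(\dn\gamma,\,1,\,\cn\gamma),\qquad 0<\gamma<2K,
\end{equation}
where the Jacobi functions have modulus $k\in[0,1)$ with
$k^2=(1-J_1^2)/(1-J_3^2)$, and $K$ is the quarter period. We call
$\gamma$ the crossing parameter and write $k'=\sqrt{1-k^2}$. The function
\begin{equation}\label{a}
 a(u)=\sn\gamma\,\dn u
\end{equation}
is even, has period $2K$, and decreases on $[0,K]$ from $\sn\gamma$ to
\[
 \min_{u\in\RR} a(u)=k'\sn\gamma=g_0 .
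\]
The parametrization \eqref{par} is in force in Sections 1.2, 2.1 and 2.2.

\subsection{Product states labelled by paths}

Consider the spin states
\[
 \ket{\varphi}=\frac1{\sqrt2}\begin{pmatrix}e^{-i\varphi/2}\\ e^{i\varphi/2}
 \end{pmatrix},\qquad \psi(u)=\ket{\am u},
\]
where $\am$ is the Jacobi amplitude. A {\em path} $p=(u,s)$ consists of
$u\in\RR$ and $s\in\{\pm1\}^{N-1}$. Its heights and its state are
\begin{equation}\label{path}
 u_1=u,\qquad u_{n+1}=u_n+s_n\gamma,\qquad
 \Psi_p=\psi(u_1)\ot\dots\ot\psi(u_N).
\end{equation}
We call the site $n$ {\em movable} if $n=1$, or $n=N$, or
$s_{n-1}\neq s_n$. For such a site there is exactly one other path,
denoted $p^n$, that has the same heights at all the other sites. Its
$n$--th height is $u_n+2\epsilon_n\gamma$, where $\epsilon_n=s_n$ for
$n<N$ and $\epsilon_N=-s_{N-1}$. Put
\[
 \theta_n=\tfrac12\bigl(\am(u_n+2\epsilon_n\gamma)-\am u_n\bigr).
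\]
Since $0<2\gamma<4K$, we have $0<\epsilon_n\theta_n<\pi$. The number
$|\theta_n|$ is the same for $p$ and for $p^n$.

\begin{lem}\label{ACT}
There is a real continuous function $d$, $4K$--periodic in $u$, such that
\begin{equation}\label{act}
 \SH_N\Psi_p=d(p)\,\Psi_p+\sum_{n\ \mathrm{movable}}
 \frac{c_n(p)}{|\sin\theta_n|}\,\Psi_{p^n},
\end{equation}
where
\begin{equation}\label{c}
 c_1=a(u_1)-\epsilon_1g,\qquad c_n=2a(u_n)\ \ (1<n<N),\qquad
 c_N=a(u_N)+\epsilon_Ng.
\end{equation}
\end{lem}

\begin{rem}
States of the form \eqref{path} go back to Baxter \cite{Ba}. Those with
constant $s_n$ are the spin helices of Granovskii and Zhedanov \cite{GZ}.
Zhang, Kl\"umper and Popkov \cite{ZKP} used the two--site identity behind
\eqref{act} to find helix eigenstates and invariant subspaces of the open
chain with specially tuned boundary fields. We will use the whole
overcomplete family, which requires no tuning. A proof of the lemma in our
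conventions is given in Appendix~\ref{AACT}.
\end{rem}

\section{Real and non--real spectra}
\subsection{A metric operator}

If $|g|<g_0$, all the coefficients \eqref{c} are positive. We will find
weights with respect to which the moves $p\to p^n$ obey detailed balance.
For $p=(u,s)$, let $v=u+(N-1)\gamma$, and let $j$ be the number of $n$
with $s_n=-1$, so that $u_N=v-2j\gamma$. Define
\begin{align}
 w(p)&=\prod_{n=2}^{N-1}\frac1{a(u_n)}\ \prod_{r=1}^{j}
 \frac{a\bigl(v-2(r-1)\gamma\bigr)-g}{a(v-2r\gamma)+g}\,,\label{w}\\
 \kappa(u)&=\frac{a(u)-g}{a(u+2\gamma)+g}\cdot
 \frac{a(v)+g}{a(v+2\gamma)-g}\,.\label{kappa}
\end{align}
The weight $w$ balances the moves at the sites $n\geq2$. A move at the
first site changes $u$, and it is balanced by a measure in this variable.

We distinguish two cases. If $\gamma/K$ is irrational, put
\[
 \Lambda=\RR/4K\ZZ,\qquad \hat g=g_0 .
\]
If $\gamma=2Km/\ell$ with coprime integers $0<m<\ell$, put
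\[
 \Lambda=\Bigl(K+\frac K\ell+\frac{2K}\ell\,\ZZ\Bigr)\Big/4K\ZZ,\qquad
 \hat g=\frac{g_0}{\dn(K/\ell)}\,.
\]
In both cases $\Lambda$ is invariant under the shift by $\gamma$, and
$\min_\Lambda a=\hat g$; in the second case this follows from
$\dn(K\pm x)=k'/\dn x$. Hence $w$ and $\kappa$ are positive for
$u\in\Lambda$ and $|g|<\hat g$.

\begin{lem}\label{MEAS}
For $|g|<\hat g$ there is a probability measure $\nu$ on $\Lambda$ such
that
\begin{equation}\label{nu}
 \int F(u)\,d\nu(u)=\int\kappa(u)\,F(u+2\gamma)\,d\nu(u)
\end{equation}
for all continuous functions $F$ on $\Lambda$.
\end{lem}

\begin{propn}\label{MET}
Let $|g|<\hat g$ and $N\geq2$. The operator
\begin{equation}\label{Theta}
 \Theta=\int_\Lambda d\nu(u)\sum_{s\in\{\pm1\}^{N-1}}
 w(u,s)\,\Psi_{(u,s)}\Psi_{(u,s)}^*
\end{equation}
is positive definite, and $\eta=\Theta^{-1}$ is a metric operator for
$\SH_N$. In particular, $g_*\geq\hat g\geq g_0$.
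\end{propn}

The proofs are in Appendices~\ref{AMEAS} and~\ref{AMET}. Since taking the
adjoint of $\SH_N$ amounts to replacing $g$ by $-g$, the operator
\eqref{Theta} built for $-g$ is itself a metric operator for $\SH_N$.

\begin{rem}
For odd length $N=2n+1$ and $|g|<g_0$, a solution of \eqref{nu} on the
whole circle is, up to normalization, $D(u)\,du$ with
\[
 D(u)=\prod_{r=0}^{n}\bigl(a(u+2r\gamma)-g\bigr)^{-1}
 \prod_{r=1}^{n-1}\bigl(a(u+2r\gamma)+g\bigr),
\]
because $D(u+2\gamma)=\kappa(u)D(u)$. For $k=0$ we have $\kappa=1$, and
the Lebesgue measure serves for every $N$.
\end{rem}

\begin{rem}
By continuity the spectrum is real also for $|g|=\hat g$. For $k=0$ this
is the quantum group invariant chain with $q=e^{i\gamma}$, and we recover
the reality of its spectrum proved in \cite{MRRS}. The $N-1$ steps $s_n$
play a role similar to that of the shorter Hermitian chain used there.
\end{rem}

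\subsection{Exceptional points above $g_0$}

Fix $k\in(0,1)$ and an even length $N=2n$. Let $\Psi$ be the state of the
path with all steps equal to $+1$ and with heights $\pm x_1,\dots,\pm x_n$,
where $x_j=(j-\frac12)\gamma$. On the curve
\begin{equation}\label{curve}
 g=G(\gamma)\equiv\sn\gamma\,\dn x_n
\end{equation}
the coefficients $c_1$ and $c_N$ vanish. By Lemma~\ref{ACT}, $\Psi$ is
then an eigenvector of $\SH_N$; let $E(\gamma)$ be its eigenvalue. The
vector $\Phi=\frac12(1-\SZ)\Psi$ is not zero, because no component of
$\Psi$ vanishes. So it is an eigenvector of the restriction $\SH_N^-$ of
$\SH_N$ to the sector $\SZ=-1$. Put
\[
 C=\prod_{j=1}^n\cn^2x_j,\qquad S=\prod_{j=1}^n\sn^2x_j .
\]

\begin{lem}\label{SIMP}
On the curve \eqref{curve}, $E(\gamma)$ is an algebraically simple
eigenvalue of $\SH_N^-$ for all real $\gamma$ outside a discrete set.
\end{lem}

\begin{lem}\label{DENS}
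Let $0<\gamma^\circ<2K$ and
$k'\sn\gamma^\circ<g^\circ<\sn\gamma^\circ$. In every neighbourhood of
$(\gamma^\circ,g^\circ)$ there is a point $(\gamma_*,G(\gamma_*))$ of the
curve \eqref{curve}, for a suitable even $N$, at which $C=S\neq0$.
\end{lem}

These lemmas are proved in Appendices~\ref{ASIMP} and~\ref{ADENS}. We
also need Bronshtein's theorem (\cite{Br}; see \cite{PR} for a proof that
includes several parameters):
\begin{quote}
{\em Suppose that the coefficients of a monic polynomial are smooth
functions on an open set $U\subset\RR^m$, and that all its roots are real
at every point of $U$. Then the roots, arranged in increasing order, are
locally Lipschitz functions on $U$.}
\end{quote}

Let $\gamma$ be such that $E(\gamma)$ is simple and $CS\neq0$. For $g$
near $G(\gamma)$, this eigenvalue continues to an analytic function
$\lambda(g)$. Since $\SH_N^-$ is symmetric, the transposed vector $\Phi^t$
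is its left eigenvector. Hence $\Phi^t\Phi\neq0$ and
$\partial_g\lambda=i\,\Phi^t\SB\Phi/\Phi^t\Phi$ at $g=G(\gamma)$. From
$\psi(u)^t\psi(u)=\cn u$ and $\psi(u)^t\sigma^3\psi(u)=-i\sn u$ we find
\[
 \Psi^t\Psi=C,\quad \Psi^t\SZ\Psi=S,\quad
 i\,\Psi^t\SB\Psi=-2C\,\frac{\sn x_n}{\cn x_n},\quad
 i\,\Psi^t\SZ\SB\Psi=2S\,\frac{\cn x_n}{\sn x_n}\,.
\]
Therefore
\begin{equation}\label{vel}
 \partial_g\lambda=-\frac{2}{C-S}\cdot
 \frac{C\sn^2x_n+S\cn^2x_n}{\sn x_n\,\cn x_n}\,.
\end{equation}

Now let $\gamma_*$ be as in Lemma~\ref{DENS}. By Lemma~\ref{SIMP}, formula
\eqref{vel} holds for all $\gamma\neq\gamma_*$ close to $\gamma_*$. As
$\gamma\to\gamma_*$, the difference $C-S$ tends to zero, while the last
fraction tends to $C/(\sn x_n\cn x_n)\neq0$. Thus $\partial_g\lambda$ is
unbounded. By Bronshtein's theorem, applied to the characteristic
polynomial of $\SH_N^-$, the spectrum cannot be real throughout any
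neighbourhood of $(\gamma_*,G(\gamma_*))$. Together with Lemma~\ref{DENS}
and the symmetry $g\to-g$, this proves the following.

\begin{propn}\label{EP}
For each $k\in(0,1)$, the pairs $(\gamma,g)$ for which some $\SH_N$ has a
non--real eigenvalue form an open dense subset of the region
$0<\gamma<2K$, $k'\sn\gamma<|g|<\sn\gamma$.
\end{propn}

\subsection{Couplings outside $\CD$}

Let $\mathcal O$ be the set of $J\notin\CD$ for which $|J_1|$, $|J_2|$,
$|J_3|$ are pairwise distinct. It is open, and $\mathcal O\cup\CD$ is
dense in $\RR^3$.

\begin{propn}\label{ZERO}
For a dense set of $J\in\mathcal O$, there is a length $N$ such that
$\SH_N$ has a non--real eigenvalue for all sufficiently small $g\neq0$.
For these couplings $g_*(J)=0$.
\end{propn}

The proof (Appendix~\ref{AZERO}) exhibits product eigenstates of the
Hermitian chain, $g=0$, whose energy is shifted by $\SB$ in the first
order.

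\subsection{The threshold}

Proposition~\ref{MET} gives $g_*\geq g_0$ on $\CD$, and elsewhere this
inequality is trivial. For $\varepsilon>0$, the set
\[
 U_\varepsilon=\{J: g_*(J)<g_0(J)+\varepsilon\}
\]
is open, since $g_*$ is upper semicontinuous and $g_0$ is continuous. It
is dense in $\mathcal O$ by Proposition~\ref{ZERO}. It is dense in $\CD$
by Proposition~\ref{EP}, applied with $|g|$ slightly larger than
$g_0=k'\sn\gamma$. Hence it is dense in $\RR^3$.

It follows that $\liminf_{J'\to J}g_*(J')=g_0(J)$ at every point. By
Baire's theorem, the set $\{g_*=g_0\}=\bigcap_mU_{1/m}$ is a dense
$G_\delta$. At a point of this set, $g_*$ is continuous, being upper
semicontinuous and bounded below by $g_0$. At any other point it exceeds
its lower limit and so is discontinuous. Finally, $\dn(K/\ell)<1$ for
$k>0$. We arrive at the main result.

\begin{propn}\label{MAIN}
Let $g_*$ and $g_0$ be given by \eqref{gstar} and \eqref{g0}.

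\noindent
a) If $|g|<g_0(J)$, then $\SH_N$ is quasi--Hermitian for every $N\geq2$.

\noindent
b) For every $J\in\RR^3$ we have $\liminf_{J'\to J}g_*(J')=g_0(J)$.

\noindent
c) The equality $g_*=g_0$ holds on a dense $G_\delta$ subset of $\RR^3$,
namely on the set of points of continuity of $g_*$.

\noindent
d) If $J\in\CD$, $J_1\neq J_2$, and $\gamma/2K=m/\ell$ in lowest terms,
then
\[
 g_*(J)\geq \frac{g_0(J)}{\dn(K/\ell)}>g_0(J).
\]
Thus $g_*$ is discontinuous on a dense subset of $\CD$.
\end{propn}

\begin{rem}
The free case $J_3=0$, $0<J_1<J_2$, is one of the discontinuities. Here
$\ell=2$ and $\dn(K/2)=\sqrt{k'}$, so $g_*\geq\sqrt{J_1J_2}$, whereas
$g_0=J_1$. The jump can be seen directly for $N=3$. The eigenvalues $2\mu$
in the sector $\SZ=1$ satisfy
\[
 (\mu^2+g^2)(\mu^2-J_3^2)=(J_1^2+J_2^2)\,\mu^2-2J_1J_2J_3\,\mu .
\]
If $\mu=J_3t$ and $J_3\to0$, this becomes a quadratic equation for $t$
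with the discriminant $4(J_1^2-g^2)(J_2^2-g^2)$. So for $J_1<|g|<J_2$,
every sufficiently weak non--zero interaction makes two eigenvalues
complex.
\end{rem}

\section*{Conclusion}

The chain \eqref{H} has a phase with entirely real spectrum that survives
interaction, pairing and the limit of large length. Such a phase is stable
under changes of the couplings precisely when the pairing is weaker than
the hopping and the gain and loss act along the axis of the weakest
exchange. Its stable threshold is given by \eqref{g0}. The metric operator
was obtained without diagonalizing the Hamiltonian and without the Bethe
ansatz. In particular, the threshold of the free Kitaev chain is a poor
guide to the weakly interacting one.

Proposition~\ref{MAIN} does not determine $g_*$ at each individual point.
We have not proved that the dense $G_\delta$ set in part c) has full
measure, and we do not know whether the bound $g_*\geq\hat g$ is an
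equality for every $J\in\CD$. If it is, then for fixed $k>0$ the difference
$g_*-g_0$ behaves like Thomae's function of $\gamma/2K$: it vanishes at the
irrationals and is positive at the rationals. Nor have we estimated the
imaginary parts of the eigenvalues found in Section~2.2.

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{ACT}}\label{AACT}

The Pauli matrices act as follows:
\begin{gather*}
 \sigma^1\ket\varphi=\cos\varphi\,\ket\varphi-\sin\varphi\,\ket{\varphi+\pi},
 \qquad
 \sigma^2\ket\varphi=\sin\varphi\,\ket\varphi+\cos\varphi\,\ket{\varphi+\pi},\\
 \sigma^3\ket\varphi=i\,\ket{\varphi+\pi}.
\end{gather*}
Hence, for $h=\sum_\alpha J_\alpha\,\sigma^\alpha\ot\sigma^\alpha$ with
arbitrary couplings,
\begin{equation}\label{hgen}
\begin{aligned}
 h\,\ket\varphi\ket\chi={}&
 (J_1\cos\varphi\cos\chi+J_2\sin\varphi\sin\chi)\,\ket\varphi\ket\chi\\
 &+T(\varphi,\chi)\,\ket{\varphi+\pi}\ket\chi
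 +T(\chi,\varphi)\,\ket\varphi\ket{\chi+\pi}\\
 &+(J_1\sin\varphi\sin\chi+J_2\cos\varphi\cos\chi-J_3)\,
 \ket{\varphi+\pi}\ket{\chi+\pi},
\end{aligned}
\end{equation}
where $T(\varphi,\chi)=J_2\cos\varphi\sin\chi-J_1\sin\varphi\cos\chi$.
For $u'=u+s\gamma$, $s=\pm1$, substitution of the addition formulae for
$\sn u'$, $\cn u'$, $\dn u'$ gives
\begin{equation}\label{id1}
\begin{aligned}
 \cn u\cn u'+\dn\gamma\,\sn u\sn u'&=\cn\gamma,\\
 \cn u\sn u'-\dn\gamma\,\sn u\cn u'&=s\,\sn\gamma\,\dn u,
\end{aligned}
\end{equation}
and also
\begin{equation}\label{id2}
\begin{aligned}
 \dn u\dn u'+k^2\cn\gamma\,\sn u\sn u'&=\dn\gamma,\\
 \dn u\sn u'-\cn\gamma\,\sn u\dn u'&=s\,\sn\gamma\,\cn u.
\end{aligned}
\end{equation}
Take the couplings \eqref{par} and $\varphi=\am u$, $\chi=\am u'$. By
\eqref{id1}, the last term of \eqref{hgen} vanishes, and
$T(\varphi,\chi)=s\,a(u)$, $T(\chi,\varphi)=-s\,a(u')$. Summing over the
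bonds and adding $ig\SB$, we obtain
\begin{equation}\label{tele}
 \SH_N\Psi_p=e(p)\,\Psi_p+\sum_{n=1}^Nf_n\,\Psi_p^{(n)}.
\end{equation}
Here $\Psi_p^{(n)}$ is $\Psi_p$ with the $n$--th factor replaced by
$\ket{\am u_n+\pi}$, and
\begin{gather*}
 e(p)=\sum_{n=1}^{N-1}\bigl(\dn\gamma\,\cn u_n\cn u_{n+1}
 +\sn u_n\sn u_{n+1}\bigr),\\
 f_1=s_1a(u_1)-g,\qquad f_N=g-s_{N-1}a(u_N),\\
 f_n=(s_n-s_{n-1})\,a(u_n)\quad(1<n<N).
\end{gather*}
So $f_n=\epsilon_nc_n$ at the movable sites and $f_n=0$ at the others. The
relation
$\ket{\varphi+2\theta}=\cos\theta\,\ket\varphi+\sin\theta\,\ket{\varphi+\pi}$
gives
\[
 \Psi_p^{(n)}=\frac{\Psi_{p^n}-\cos\theta_n\,\Psi_p}{\sin\theta_n}\,.
\]
Since $\epsilon_n\sin\theta_n=|\sin\theta_n|$, we get \eqref{act} with
$d=e-\sum_nf_n\cot\theta_n$, the sum being over the movable sites.

\subsection{Proof of Lemma~\ref{MEAS}}\label{AMEAS}

Suppose first that $\gamma/K$ is irrational. We use the standard fixed
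point construction of conformal measures (cf.~\cite{DY}). Let
$(LF)(u)=\kappa(u)F(u+2\gamma)$. The map
$\nu\mapsto L^*\nu/\!\int\kappa\,d\nu$ is weak--$*$ continuous on the
compact convex set of probability measures on $\Lambda$. By the
Schauder--Tychonoff theorem it has a fixed point, so that $L^*\nu=c\,\nu$
with $c>0$. Then
\begin{equation}\label{cm}
 c^m=\int L^m1\,d\nu=\int\prod_{r=0}^{m-1}\kappa(u+2r\gamma)\,d\nu(u).
\end{equation}
By \eqref{kappa} and translation invariance,
$\int_0^{4K}\log\kappa(u)\,du=0$. The rotation by $2\gamma$ is irrational,
so Weyl's theorem shows that the product in \eqref{cm} is $e^{o(m)}$
uniformly in $u$. Hence $c=1$, which is \eqref{nu}.

Now let $\gamma=2Km/\ell$ and fix $u\in\Lambda$. Give the point
$u+2r\gamma$, $0\leq r<\ell$, the mass $\prod_{j<r}\kappa(u+2j\gamma)$,
and normalize. This measure satisfies \eqref{nu} provided that
$\prod_{r=0}^{\ell-1}\kappa(u+2r\gamma)=1$. The latter product equals
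$P(u)/P(v)$, where $v=u+(N-1)\gamma\in\Lambda$ and
\[
 P(u)=\prod_{r=0}^{\ell-1}\frac{a(u+2r\gamma)-g}{a(u+2r\gamma)+g}\,.
\]
Modulo $4K$, the multiples of $2\gamma$ are all the multiples of
$4K/\ell$. So $P$ has period $4K/\ell$, and $P(2K-u)=P(u)$ because
$a(2K-u)=a(u)$. Modulo $4K/\ell$, the set $\Lambda$ consists of the two
classes $K\pm K/\ell$, which are exchanged by $u\mapsto2K-u$. Hence $P$ is
constant on $\Lambda$, as required.

\subsection{Proof of Proposition~\ref{MET}}\label{AMET}

The shift $u\to u+4K$ multiplies every $\Psi_{(u,s)}$ by $(-1)^N$, so the
integrands in \eqref{Theta} and below are continuous functions on
$\Lambda$. By Lemma~\ref{ACT},
\begin{equation}\label{HT}
 \SH_N\Theta=\int d\nu\sum_sw(p)\Bigl(d(p)\,\Psi_p\Psi_p^*
 +\sum_{n\ \mathrm{movable}}\frac{c_n(p)}{|\sin\theta_n|}\,
 \Psi_{p^n}\Psi_p^*\Bigr).
\end{equation}
We claim that this operator is Hermitian. This is clear for the terms with
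$d(p)$. The other terms are treated site by site.

For $1<n<N$, the move preserves $u$ and $j$ and changes only the factor
$1/a(u_n)$ of $w$. Hence $w(p)c_n(p)=w(p^n)c_n(p^n)$.

For $n=N$, let $p$ have $s_{N-1}=+1$ and $j$ negative steps. Then $p^N$ has
the same $u$ and has $j+1$ negative steps. We have
\[
 c_N(p)=a(v-2j\gamma)-g,\qquad c_N(p^N)=a\bigl(v-2(j+1)\gamma\bigr)+g,
\]
and \eqref{w} gives $w(p)c_N(p)=w(p^N)c_N(p^N)$. Thus, for each $n\geq2$,
the terms of \eqref{HT} coming from $p$ and from $p^n$ are adjoint to each
other.

For $n=1$, let $p=(u,s)$ have $s_1=+1$. Then $p^1$ starts at $u+2\gamma$
and has one more negative step. We have
\[
 c_1(p)=a(u)-g,\qquad c_1(p^1)=a(u+2\gamma)+g,\qquad
 \frac{w(p^1)}{w(p)}=\frac{a(v+2\gamma)-g}{a(v)+g}\,,
\]
so that $w(p)c_1(p)=\kappa(u)\,w(p^1)c_1(p^1)$. Apply \eqref{nu} to the
terms of \eqref{HT} with $n=1$ and $s_1=-1$. Their sum becomes
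\begin{multline*}
 \int d\nu(u)\sum_{s:\,s_1=+1}\kappa(u)\,
 \frac{w(p^1)c_1(p^1)}{|\sin\theta_1|}\,\Psi_p\Psi_{p^1}^*\\
 =\int d\nu(u)\sum_{s:\,s_1=+1}
 \frac{w(p)c_1(p)}{|\sin\theta_1|}\,\Psi_p\Psi_{p^1}^*,
\end{multline*}
which is the adjoint of the sum of the terms with $n=1$ and $s_1=+1$. This
proves the claim. Since $\Theta$ is Hermitian, we obtain
$\SH_N\Theta=\Theta\,\SH_N^*$.

Clearly $\Theta\geq0$. Suppose that $\Theta x=0$. Then $x$ is orthogonal
to $\Psi_{(u,s)}$ for all $s$ and all $u$ in the support of $\nu$. For any
real $y$, the vectors $\psi(y)$ and $\psi(y+2\gamma)$ are linearly
independent. Using this at the sites $N,N-1,\dots,2$ in turn, we see that,
for fixed $u$, the vectors $\Psi_{(u,s)}$ span
$\psi(u)\ot({\mathbb C}^2)^{\ot(N-1)}$. By \eqref{nu}, the support of
$\nu$ contains $u+2\gamma$ whenever it contains $u$. Hence $x$ is
orthogonal to the whole space. So $\Theta$ is positive definite, and
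$\eta=\Theta^{-1}$ satisfies \eqref{eta}.

\subsection{Proof of Lemma~\ref{SIMP}}\label{ASIMP}

Replace each factor $\psi(u)$ of $\Psi$ by the proportional vector
$(1,\cn u+i\sn u)^t$. Then $\Phi$, the eigenvalue $E(\gamma)=e(p)$ from
\eqref{tele}, and the matrix $\SH_N^-$ with the parameters \eqref{par} and
\eqref{curve} are analytic in $\gamma$ in a strip around the real axis. The
equation $\SH_N^-\Phi=E\,\Phi$ holds in the whole strip. It suffices to
show that the analytic function
\[
 \gamma\mapsto\partial_\lambda\det(\lambda-\SH_N^-)\big|_{\lambda=E(\gamma)}
\]
is not identically zero.

Take $\gamma=iy$ with small $y>0$. Then $J_1=\dn(iy)>1=J_2$, and the
numbers $J_3$ and $ig$ are real. So $\SH_N^-$ is a real matrix. Its
non--zero off--diagonal entries correspond to reversing two adjacent spins.
They equal $J_1+J_2$ if these spins are opposite and $J_1-J_2$ if they are
parallel, and both numbers are positive. Such reversals connect all the
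basis vectors of the sector $\SZ=-1$, so the matrix is irreducible.

The heights are now small and imaginary, so $\cn u+i\sn u>0$ at every
site. Thus all the components of $\Phi$ in this sector are positive. By the
Perron--Frobenius theorem, applied after adding a multiple of the identity,
$E(iy)$ is algebraically simple.

\subsection{Proof of Lemma~\ref{DENS}}\label{ADENS}

Write $\gamma=2Kt$, $\gamma^\circ=2Kt^\circ$, and $Q=N-1$. Then
$x_j=K(2j-1)t$ and $G=\sn\gamma\,\dn(KQt)$. The product $C$ vanishes if and
only if $rt$ is an odd integer for some positive odd $r\leq Q$. The product
$S$ vanishes if and only if $r't$ is an even integer for some positive odd
$r'\leq Q$. They cannot vanish together, since $rr't$ would then be both
odd and even.

Choose $\tau\in(0,1)$ with $\sn\gamma^\circ\dn(K\tau)=g^\circ$. Let $q$ be
a large prime, and let $m$ be an odd integer with $0<m<q$ and
$|m/q-t^\circ|\leq1/q$. As $Q$ runs over the odd integers, $Qm$ runs over
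all the odd residues modulo $2q$. So there is an odd $Q\geq4q$ such that
$Qm/q$ lies within $1/q$ of $\tau$ modulo $2$. This fixes $N$.

Next, choose an odd integer $q'$ with $Q-2q<q'\leq Q$ and
$mq'\equiv-1\pmod q$. The integer $m'=(mq'+1)/q$ is even, and
\[
 0<\frac{m'}{q'}-\frac mq=\frac1{qq'}\leq\frac2{qQ}\,.
\]
At $t=m/q$ we have $C=0<S$, and at $t=m'/q'$ we have $S=0<C$. Hence
$C=S$ at some intermediate point $t_*$, and the common value is not zero.
Moreover, $|t_*-t^\circ|\leq2/q$, and $Qt_*$ lies within $3/q$ of $\tau$
modulo $2$. Therefore, for $\gamma_*=2Kt_*$, the point
$(\gamma_*,G(\gamma_*))$ tends to $(\gamma^\circ,g^\circ)$ as $q\to\infty$.

\subsection{Proof of Proposition~\ref{ZERO}}\label{AZERO}

Let $\SH_0$ be Hermitian, and suppose that a Hermitian operator $\SB$ has a
non--zero compression to the eigenspace of $\SH_0$ with eigenvalue $E$.
This compression has a real eigenvalue $\beta\neq0$, and $\SH_0+ig\SB$ has
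an eigenvalue $E+ig\beta+o(g)$ as $g\to0$ \cite[Ch.~II, \S2.3]{Ka}. So it
is enough to find two eigenvectors $\Omega,\Omega'$ of the chain with
$g=0$, with equal eigenvalues, such that
$\langle\Omega',\SB\,\Omega\rangle\neq0$.

Let $J\in\mathcal O$, and name the axes $x,y,z$ so that
$|J_x|<|J_y|<|J_z|$. If $x\neq3$, we take $N$ odd. If $x=3$, then
$J_1J_2<0$, and we take $N$ even. Conjugation by $\sigma^\alpha$ on the
even sites reverses the two couplings other than $J_\alpha$. By at most one
such conjugation we make $J_y$ and $J_z$ positive. In the first case $\SB$
is unchanged. In the second case $\alpha\in\{1,2\}$, and $\SB$ becomes
$\sigma^3_1+\sigma^3_N$. After rescaling,
\[
 (J_x,J_y,J_z)=(\cn\gamma,\dn\gamma,1),\qquad 0<k<1,\quad0<\gamma<2K .
\]
The values $\gamma=2Km/(N-1)$, with $m$ odd and $N$ of the prescribed
parity, are dense in $(0,2K)$. Take such a value and put
$u_n=-K+(n-1)\gamma$. Then $\cn u_1=\cn u_N=0$, $\sn u_1=-1$, and
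$\sn u_N=1$.

Let $\Omega$ be the normalized product state with
\[
 \langle\sigma^x_n\rangle=\dn u_n,\qquad\langle\sigma^y_n\rangle=0,\qquad
 \langle\sigma^z_n\rangle=k\sn u_n .
\]
Rotate the axes $x,z$ into the axes $1,2$, and apply \eqref{hgen} with the
couplings $(\cn\gamma,1,\dn\gamma)$ and with $\cos\varphi=\dn u$,
$\sin\varphi=k\sn u$. By \eqref{id2}, a formula of the form \eqref{tele}
holds with $g=0$ and with $a(u)$ replaced by $k\sn\gamma\,\cn u$. All the
steps are $+1$ and $\cn u_1=\cn u_N=0$, so all $f_n$ vanish. Hence $\Omega$
is an eigenvector of the chain with $g=0$. There are three cases.
\begin{itemize}
\item If $z=3$, then $\langle\Omega,\SB\,\Omega\rangle=-2k\neq0$.
\item If $x=3$, then
$\langle\Omega,(\sigma^3_1+\sigma^3_N)\,\Omega\rangle=2k'\neq0$.
\item If $y=3$, take $\Omega'=\bigl(\prod_n\sigma^x_n\bigr)\Omega$, which
has the same energy as $\Omega$. Since $\sigma^x\sigma^y=\pm i\sigma^z$,
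\[
 \langle\Omega',\SB\,\Omega\rangle=
 \pm i\Bigl(\frac{k\sn u_1}{\dn u_1}-\frac{k\sn u_N}{\dn u_N}\Bigr)
 \prod_{n=1}^N\dn u_n=\mp\frac{2ik}{k'}\prod_{n=1}^N\dn u_n\neq0 .
\]
\end{itemize}
This completes the proof.

\end{document}
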